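\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Tpoly}{T_{\rm poly}}
\newcommand{\Dpoly}{D_{\rm poly}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\TS}{TS}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}{Definition}

\begin{document}

\title{Non-formality of orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Kontsevich's formality theorem does not extend to orbifolds: the Hochschild complex of $C^\infty(M)\rtimes G$ is a formal Lie algebra exactly when its cohomology has no twisted sectors. We also give a noncommutative Poisson structure on an orbifold that cannot be quantized. Both obstructions are computed from the Batalin--Vilkovisky (BV) structure on multidifferential operators.
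\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a finite group $G$ act on a manifold $M$. The orbifold $[M/G]$ is described by the algebra $A=C^\infty(M)\rtimes G$, whose deformations are governed by the Hochschild complex $C(A)$, a shifted differential graded Lie algebra. Its cohomology is \cite{NPPT,PPTT}
\begin{equation}\label{eq:HH}
HH(A)=\Big(\bigoplus_{g\in G}\Gamma\big(M^g,{\textstyle\bigwedge} TM^g\otimes\det N_g\big)\Big)^G,
\end{equation}
where $N_g$ is the normal bundle of the fixed locus $M^g$ and $\det N_g$ sits in degree $\operatorname{rk}N_g$. The summand $g=1$ consists of the invariant multivector fields. The summands of the other conjugacy classes are the \emph{twisted sectors}.

For trivial $G$, M.~Kontsevich \cite{Ko} proved that $C(A)$ is formal, and deduced that every Poisson structure can be quantized. The equivariant version of V.~Dolgushev \cite{Do} takes care of the untwisted sector of an orbifold. The twisted sectors give further deformations, such as the symplectic reflection algebras \cite{EG}.

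G.~Halbout and X.~Tang \cite{HT} studied the \emph{noncommutative Poisson structures} on $A$, that is, the classes $\Pi\in HH^2(A)$ with $[\Pi,\Pi]=0$. They raised the problem of extending Kontsevich's two results: is $C(A)$ formal, and is every such $\Pi$ the first order term of a formal deformation? For linear actions, several families of Poisson structures were quantized in \cite{HOT}, and the bracket on cohomology was computed in \cite{NW}. The closest result to ours is due to C.~Negron and T.~Schedler \cite{NS}. They show that on projective Calabi--Yau quotients by non-free actions, the sheaf of Hochschild cochains is not formal for the \emph{cup product}. They ask whether formality for the Lie bracket, which is what matters for deformations, is obstructed as well \cite[\S1.3]{NS}.

In this paper we answer these questions. Formality fails already for linear actions.

\begin{theorem}\label{thm:linear}
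Let $V$ be a finite dimensional complex vector space and $G\subset GL(V)$ a finite group whose elements have determinant $\pm1$. The Hochschild complex of $\C[V]\rtimes G$ is formal as a dg Lie algebra if and only if all twisted sectors vanish. In particular, it is not formal for any non-trivial $G\subset SL(V)$.
\end{theorem}

Our tool is the idea behind R.~Campos' BV formality theorem \cite{Ca}. Integration by parts makes the multidifferential operators into a cyclic operad, so that the BV relation holds on cochains, up to a homotopy given by local formulas. In Section \ref{sec:cyclic} we construct such a cyclic operad for an orbifold. Since the homotopy is local, the BV relation holds in cohomology with supports. There the product of two opposite twisted sectors is a delta function along the fixed locus, so their bracket is its divergence, which is not zero. This bracket disappears when supports are forgotten. In Section \ref{sec:obstruction} we recover it from the Lie structure alone, using a solvable Lie algebra of vector fields.

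In Section \ref{sec:poisson} the same bracket obstructs a quantization.

\begin{theorem}\label{thm:poisson}
Let $A=\C[x,y,z_1,\dots,z_4]\rtimes\{1,g\}$, where $g$ changes the signs of $x$ and $y$. The class
\[
\Pi=\sum_{k=1}^4(x+ky)^6\,\partial_{z_k}\wedge(x\partial_x+y\partial_y)\;+\;(\partial_x\wedge\partial_y)\,g\ \in HH^2(A)
\]
satisfies $[\Pi,\Pi]=0$, but it is not the first order term of any deformation of $A$ over $\C[\hbar]/\hbar^5$.
\end{theorem}

Both obstructions live in the formal neighbourhood of a point. In Section \ref{sec:global} we use this to decide the formality question for every manifold.

\begin{theorem}\label{thm:global}
Let $G$ be a finite group acting faithfully on a connected manifold $M$. The following are equivalent.
\begin{enumerate}
\item The Hochschild complex of $C^\infty(M)\rtimes G$ is formal as a dg Lie algebra.
\item All twisted sectors vanish.
\item For all $x\in M$, every $g\ne1$ in the stabilizer $G_x$ commutes with an element of $G_x$ that reverses the orientation of $T_xM$.
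\end{enumerate}
For an orientation preserving action, formality therefore holds only if the action is free. Moreover, for $\Z/2$ acting on $M=S^2\times(S^1)^4$ by a half-turn of the sphere, there is a noncommutative Poisson structure without quantization.
\end{theorem}

We do not decide the algebraic version of the question for non-linear affine varieties, or for complex linear groups with other determinants.

\subsection{Notation and conventions}
We work over $\C$. Theorem \ref{thm:global} also holds for real valued functions, since \cite{Do} applies over $\mathbb R$ and the negative statements can be checked after complexification. Cochains on smooth functions and on power series are continuous.

We use Hochschild degrees, so all Lie brackets have degree $-1$. The symbol $\pm$ denotes a sign that depends only on degrees. If a dg Lie algebra is formal, it receives an $L_\infty$ morphism from its cohomology that induces the identity. We use freely that $L_\infty$ quasi-isomorphisms are invertible up to homotopy, and that they induce bijections on gauge classes of Maurer--Cartan elements over $\C[\hbar]/\hbar^n$ \cite[\S4]{Ko}.

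\section{Preliminaries}\label{sec:prelim}

Until Section \ref{sec:global}, $G\subset GL(V)$ is a finite group, $d=\dim V$, $\cO=\C[V]$ and $A=\cO\rtimes G$. We put $N_g=(1-g)V$ and $c_g=\dim N_g$. Then $N_g$ is the orthogonal complement of $V^g$ for any invariant Hermitian metric.

\subsection{Hochschild cochain complex}
The cochains relative to the subalgebra $\C[G]$ form a quasi-isomorphic subcomplex of $C(A)$, closed under insertions. Restriction to $\cO$ identifies it with $C(\cO,A)^G$.

The Koszul complex of an $\cO$-bimodule $L$ is $K(L)=L\otimes\bigwedge V$, with differential $l\otimes\omega\mapsto\sum_i(x_il-lx_i)\otimes\partial_i\wedge\omega$. Restricting a cochain to linear functions and antisymmetrizing gives a quasi-isomorphism $C(\cO,L)\to K(L)$. For $L=A$ it takes the cup product to the product of $A\otimes\bigwedge V$. Diagonalizing each $g$, one finds as in \cite{GK}
\begin{equation}\label{eq:HHlin}
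HH:=HH(A)=\Big(\bigoplus_{g\in G}\C[V^g]\otimes{\textstyle\bigwedge} V^g\otimes\det N_g\cdot g\Big)^G=\Tpoly(V)^G\oplus HH_\tw .
\end{equation}
An element $g$ acts on its own summand by $\det g$. Hence only the subgroup $G_0=G\cap SL(V)$ contributes.

Kontsevich's $L_\infty$ quasi-isomorphism $\cU\colon\Tpoly(V)\to\Dpoly(V)$ is $GL(V)$-equivariant, and its components are differential operators with constant coefficients \cite{Ko}. It gives an $L_\infty$ morphism $\Tpoly(V)^G\to C(A)$ that induces the inclusion of the untwisted sector. This proves the ``if'' part of Theorem \ref{thm:linear}.

\subsection{Twisted sectors}\label{sec:twisted}
Fix $g\neq1$ and write $W=V^g$, $N=N_g$ and $c=c_g$. Let $x_1,\dots,x_c$ be linear coordinates on $N$, and put $\nu=\partial_1\wedge\dots\wedge\partial_c$. If $V^h=W$, the $h$-component of a class $\sigma\in HH^c$ has the form $\sigma_h\,\nu\,h$ with $\sigma_h\in\C[W]$. We define
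\[
\langle\sigma,\sigma'\rangle=\sum_{h\,:\,V^h=W}\frac{\sigma_h\,\sigma'_{h^{-1}}}{\det(1-h|N^*)}\ \in\C[W].
\]

\begin{lemma}\label{lem:sector}
The sector of $g$ is non-zero if and only if, for some $v\in W$, the centralizer of $g$ in $G_v$ lies in $SL(V)$. If this holds and $\det(G)\subset\{\pm1\}$, there are classes $\sigma,\sigma'$ of degree $c$ in the sectors of $g$ and $g^{-1}$ with $\langle\sigma,\sigma'\rangle\ne0$.
\end{lemma}

\begin{proof}
If the condition holds at some point of $W$, it holds at a generic point $v$, whose stabilizer $H$ fixes $W$ pointwise. The centralizer $Z$ of $g$ in $H$ acts on the $g$-summand of \eqref{eq:HHlin} through the determinant, so the condition is necessary.

Conversely, choose $\varphi\in\C[W]$ equal to $1$ at $v$ and to $0$ at the other points of $Gv\cap W$. Put
\[
\sigma=\sum_{n\in G}n(\varphi\,\nu\,g),\qquad\sigma'=\sum_{n\in G}n(\varphi\,\nu\,g^{-1}).
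\]
Both $\sigma_h(v)$ and $\sigma'_{h^{-1}}(v)$ equal the sum of $\det n$ over the $n\in H$ with $ngn^{-1}=h$. In particular $\sigma_g(v)=|Z|\neq0$. If all determinants are $\pm1$, these numbers are integers, and
\[
\det(1-g|N^*)\,\langle\sigma,\sigma'\rangle(v)=\sum_h\sigma_h(v)^2>0.\qedhere
\]
\end{proof}

From now on we assume $HH_\tw\ne0$, and we choose $g$ with $c$ \emph{minimal} among the non-zero twisted sectors. Thus $HH_\tw$ vanishes in degrees below $c$ and is supported in codimension at least $c$.

\subsection{Cyclic operads and BV algebras}
Let $\mathcal P$ be a non-symmetric cyclic operad in vector spaces, with a cyclically invariant associative product in $\mathcal P(2)$ and a unit for it in $\mathcal P(0)$. The total space $\bigoplus_n\mathcal P(n)[-n]$ has a Hochschild differential, a cup product and a bracket. Its normalized subcomplex is quasi-isomorphic to it and carries the Connes operator $B$, of degree $-1$. We pass to normalized cochains whenever $B$ is used. We need the following known fact.

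\begin{proposition}\label{prop:BV}
The operator $B$ anticommutes with the differential, and the relation
\begin{equation}\label{eq:BV}
[a,b]=\pm B(a\cup b)\pm Ba\cup b\pm a\cup Bb
\end{equation}
holds up to a chain homotopy. Both $B$ and the homotopy are given by universal formulas in the insertions, the cyclic action, the product and the unit.
\end{proposition}

Explicit homotopies are due to Tradler \cite{Tr} and Menichi \cite{Me}. They are part of the action of the cyclic braces operad \cite{Ca,Wa}. For $\Dpoly(V)$, with the cyclic action given by integration by parts, $B$ induces the divergence on multivector fields, up to sign.

\section{The cyclic operad of an orbifold}\label{sec:cyclic}

\subsection{Multidifferential operators}
We need a model of $C(A)$ that can be localized. Multidifferential operators on $V$ miss the twisted sectors, so we use operators on a vector bundle over a smaller base.

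Choose homogeneous invariants $p_1,\dots,p_d$ such that $\cO$ is finite over $R=\C[p_1,\dots,p_d]$. Then $\cO$ is free over $R$, and $R$ is central in $A$. For an $R$-module $L$, let $\Diff(\cO^{\otimes n},L)$ be the space of multilinear maps that are differential operators of $R$-modules, of bounded order, in each argument.

\begin{defi}
We set $\cD(n)=\Diff(\cO^{\otimes n},A_0)^G$, where $A_0=\cO\rtimes G_0$. This is a suboperad of the relative cochains of $A$. Its total complex is also denoted by $\cD$.
\end{defi}

The complex $\cD$ splits according to conjugacy classes. We write $\cD=\cD_1\oplus\cD_\tw$ for the untwisted and twisted parts. Products and brackets of an element of $\cD_1$ with an element of $\cD_\tw$ lie in $\cD_\tw$. We also have $\Dpoly(V)^G\subset\cD_1$.

\begin{lemma}\label{lem:model}
The maps $\cD\to C(A)$ and $\cD\to K(A_0)^G$ are quasi-isomorphisms.
\end{lemma}

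\begin{proof}
Call an $\cO$-bimodule \emph{torsion} if the elements $y_j=p_j\otimes1-1\otimes p_j$ act on it locally nilpotently. It suffices to show that $\Diff(\cO^{\otimes\bullet},L)\to K(L)$ is a quasi-isomorphism for every torsion bimodule $L$. Both complexes are exact functors of $L$, the first because the modules of jets of $\cO$ are finite free over $R$. They have the same $H^0$. By dimension shifting, it is enough to embed $L$ in a torsion bimodule for which both are acyclic in positive degrees.

Make $\Hom_\C(\cO,L)$ a bimodule by $(a\phi b)(u)=a\phi(bu)$. Its torsion part is $L'=\Diff(\cO,L)$, and $l\mapsto(u\mapsto lu)$ embeds $L$ in $L'$. The complex $\Diff(\cO^{\otimes\bullet},L')$ is contracted in positive degrees by
\[
(h\Phi)(a_1,\dots,a_{n-1})(u)=\pm\Phi(a_1,\dots,a_{n-1},u)(1).
\]
Since $\cO$ is free over $R$, the $\C[y]$-module $\Hom_\C(\cO,L)$ is a product of copies of $\Hom_\C(\C[y],L)$, hence injective. Its \v Cech complex with respect to the $y_j$ therefore resolves $L'$. The Koszul complex of a bimodule on which some $y_j$ is invertible is acyclic. So $K(L')\simeq K(\Hom_\C(\cO,L))\simeq L$.
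\end{proof}

Let $\hat R=\C[[p_1,\dots,p_d]]$ and $\hat\cO=\cO\otimes_R\hat R$. Let $S$ be $R$, $\hat R$ or a localization of $\hat R$. The derivations $\partial/\partial p_j$ act on $S$, so the operators with coefficients in $S$ form an operad $\cD_S=\cD\otimes_RS$. The differential is $R$-linear and $S$ is flat, so $H(\cD_S)=HH\otimes_RS$. We write $\hat\cD$ for $\cD_{\hat R}$ and $T_S$ for $\Tpoly(V)^G\otimes_RS$. Kontsevich's formulas define $\cU\colon T_S\to\cD_S$.

\subsection{The cyclic action}
Let $J=\det(\partial p_i/\partial x_j)$ and $\tau(a)=\operatorname{Tr}(a/J)$, where $\operatorname{Tr}$ is the trace from the fraction field of $\cO$ to that of $R$. This is the Grothendieck residue. It maps $\cO$ to $R$, and the pairing $\tau(ab)$ is perfect because $\cO$ is a finite flat complete intersection over $R$.

The group $G$ rescales $\tau$ by constants, and $G_0$ preserves it. Setting $\tau(ah)=0$ for $h\neq1$ therefore gives a perfect \emph{symmetric} pairing $\tau(ab)$ on $A_0$.

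\begin{proposition}\label{prop:cyclic}
The operads $\cD_S$ are cyclic, naturally in $S$, and their product is cyclically invariant. The operator $B$ preserves each sector, and it induces the divergence on $T_S$ up to sign.
\end{proposition}

\begin{proof}
We follow \cite[\S2.3]{Ca}. To a multidifferential operator $\Phi\colon A_0^{\otimes n}\to A_0$ associate the expression $\tau(a_0\Phi(a_1,\dots,a_n))$. By integration by parts, this identifies such operators with the $R$-valued multidifferential expressions in $a_0,\dots,a_n$, modulo total derivatives in the $p_j$. Rotating the arguments makes them a cyclic operad. The product is invariant because $\tau(ab)=\tau(ba)$.

The subspace $\cD(n)$ is cut out by two conditions: $G$-invariance, and that elements of $G_0$ can be moved between any two cyclically adjacent arguments. Both are stable under rotation. For $a_i\in\cO h_i$, only the sector of $(h_0\cdots h_n)^{-1}$ contributes to the expression, and this conjugacy class does not change under rotation. All of this also holds with coefficients in $S$.

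Finally, $\tau(a)\,dp_1\cdots dp_d$ is the trace of the form $a\,dx_1\cdots dx_d$, and the trace commutes with the de Rham differential. So the adjoint of $\partial/\partial x_i$ is $-\partial/\partial x_i$, and we recover the usual cyclic action on $\Dpoly(V)^G$.
\end{proof}

The following consequence is also contained in the formulas of \cite{NW}.

\begin{corollary}\label{cor:vanish}
Let $\sigma,\sigma'\in H^c(\cD_S)$ be twisted classes. Then $[\sigma,\sigma']=0$. If an invariant function $f$ annihilates the sectors in which $\sigma$ lies, then $[f\xi,\sigma]=0$ for all $\xi\in T_S$.
\end{corollary}

\begin{proof}
There are no twisted classes of degree $c-1$, so $B\sigma$, $B\sigma'$ and $[f,\sigma]$ vanish. The second claim now follows from the Leibniz rule.

In $K(A_0)$, the product of the $h$-component of $\sigma$ and the $k$-component of $\sigma'$ vanishes unless $N_h\cap N_k=0$. In that case $hkv=v$ implies $(k-1)v=(h^{-1}-1)v=0$, so $c_{hk}=2c$. Hence $\sigma\cup\sigma'$ lies in sectors that vanish in degree $2c-1$. Thus $B(\sigma\cup\sigma')=0$, and \eqref{eq:BV} gives the first claim.
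\end{proof}

\subsection{The bracket with supports}\label{sec:supports}
Let $\fq=(x_1,\dots,x_c)\subset\cO$ be the ideal of $W$, and let $\fp=\fq\cap R$. These homogeneous primes remain prime after completion. Let $S=\hat R_\fp$, a regular local ring of dimension $c$, and choose a system of parameters $f_1,\dots,f_c\in\fp$. For $I\subset\{1,\dots,c\}$ put $S_I=S[f_i^{-1}:i\in I]$. Consider the \v Cech complex and its projection to the term $I=\emptyset$:
\[
\check C=\bigoplus_I\cD_{S_I}[-|I|],\qquad\epsilon\colon\check C\to\cD_S .
\]

The twisted cohomology of $\cD_S$ has finite length, by the minimality of $c$. So $\epsilon$ is a quasi-isomorphism on the twisted part, and $H(\cD_{S_I})=T_{S_I}$ for $I\neq\emptyset$.

Since $T_S$ is free over $S$, the untwisted part of $H^n(\check C)$ is the local cohomology $H^c_\fp(T^{n-c}_S)$. Localizing at $\fq$ maps it to $H^c_\fq(\hat\cO_\fq)\otimes\bigwedge^{n-c}V$. We call the image of the untwisted part of a class its \emph{$\fq$-component}. Over the fraction field of $\C[[W]]$, the module $H^c_\fq(\hat\cO_\fq)$ has a basis consisting of the monomials in $x_1,\dots,x_c$ with all exponents negative. We write $\delta=(x_1\cdots x_c)^{-1}$.

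The operator $B$ acts on $\check C$ term by term. So do the product and the bracket with an element of $\cD_S$, and the homotopy of Proposition \ref{prop:BV}. Therefore \eqref{eq:BV} holds in $H(\check C)$ for $a\in H(\check C)$ and $b\in H(\cD_S)$.

\begin{proposition}\label{prop:bracket}
Let $\sigma,\sigma'\in HH^c_\tw$, and let $\tilde\sigma\in H^c(\check C)$ be any class with $\epsilon(\tilde\sigma)=\sigma$. The $\fq$-component of $[\tilde\sigma,\sigma']$ is
\[
\pm\langle\sigma,\sigma'\rangle\sum_{i=1}^c(-1)^{i-1}\frac{\partial\delta}{\partial x_i}\;\partial_1\wedge\dots\wedge\widehat{\partial_i}\wedge\dots\wedge\partial_c .
\]
In particular, $[\tilde\sigma,\sigma']\ne0$ if $\langle\sigma,\sigma'\rangle\neq0$.
\end{proposition}

\begin{proof}
The untwisted part of $\tilde\sigma$ contributes only to the twisted part of the bracket, so we may assume that $\tilde\sigma$ is twisted. Then $B\tilde\sigma$ and $B\sigma'$ vanish for degree reasons, and $[\tilde\sigma,\sigma']=\pm B(\tilde\sigma\cup\sigma')$. By Proposition \ref{prop:cyclic}, it suffices to show that the $\fq$-component of $\tilde\sigma\cup\sigma'$ is $\pm\langle\sigma,\sigma'\rangle\,\delta\,\nu$.

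The map $\cD\to K(A_0)^G$ is $R$-linear and multiplicative, so we can compute in the Koszul complex. The untwisted part of the product is a sum over pairs $(h,h^{-1})$, and only those with $V^h=W$ survive at $\fq$. For such an $h$, right multiplication by the cocycle $\sigma'_{h^{-1}}\nu h^{-1}$ is a map of complexes of left $\cO$-modules $K(\cO h)\to K(\cO)[c]$. We need its effect on local cohomology at $\fq$.

After a linear change of coordinates of determinant one, $h(x_i)=\zeta_ix_i$. The differential of $K(\cO h)$ is then the wedge product with $\sum_{i\le c}(1-\zeta_i)x_i\partial_i$. Its \v Cech complex with respect to $x_1,\dots,x_c$ is a tensor product over the variables. In one variable, $\partial_i$ is cohomologous up to sign to the \v Cech $1$-cochain $((1-\zeta_i)x_i)^{-1}$. Hence the lift of $\sigma_h\nu h$ is
\[
\pm\frac{\sigma_h\,\delta\,h}{\det(1-h|N^*)}\ \in H^c_\fq(\hat\cO_\fq h)\otimes{\textstyle\bigwedge^0}V .
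\]
Multiplying by $\sigma'_{h^{-1}}\nu h^{-1}$ and summing over $h$ gives the claim.
\end{proof}

That opposite sectors multiply to the class of the fixed locus is familiar from orbifold cohomology \cite{FG}. A similar formula, with the same determinant, holds for Landau--Ginzburg orbifolds \cite{Sh}.

\section{The obstruction to formality}\label{sec:obstruction}

In this section we assume $\det(G)\subset\{\pm1\}$. We exhibit a Lie algebra of dimension $c+3$ that maps to $HH$, and show that this map does not lift to cochains.

\subsection{A solvable Lie algebra}\label{sec:solvable}
Fix an invariant decomposition $V=V'\oplus V''$ with $G$ acting trivially on $V''$. For Theorem \ref{thm:linear} one can take $V''=0$. We choose $R$ of the form $R'\otimes\C[V'']$. Let $E$ be the Euler vector field of $V'$. By \emph{weight} we mean the eigenvalue of $[E,-]$.

By Lemma \ref{lem:sector} and bilinearity, there are classes $\sigma,\sigma'$ of degree $c$ in the sectors of $g$ and $g^{-1}$, homogeneous of weights $\lambda,\lambda'$, with $\langle\sigma,\sigma'\rangle\ne0$. We can arrange that $\lambda\ne0$ and $\lambda+\lambda'\neq0$. Indeed, if $W=V''$, both weights equal $-c$. Otherwise we multiply $\sigma$ by an invariant function of large weight that does not vanish identically on $W$.

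The ideal $\fp$ is generated by a homogeneous prime of $R'$ of height $c$. So we can choose the parameters $f_1,\dots,f_c$ homogeneous in $R'$. Replacing them by powers, we assume that they have a common weight
\[
m>\max(|\lambda|,|\lambda+\lambda'|).
\]

\begin{defi}
Let $\fa$ be the Lie algebra with basis $e,e_1,\dots,e_c$ and relations $[e,e_i]=me_i$ and $[e_i,e_j]=0$. Let $\fb$ be obtained from $\fa$ by adding two elements $u,u'$ of degree $c$, with $[e,u]=\lambda u$, $[e,u']=\lambda'u'$, and all other new brackets zero.
\end{defi}

By Corollary \ref{cor:vanish}, there is a morphism of graded Lie algebras
\[
\phi\colon\fb\to HH,\qquad e\mapsto E,\quad e_i\mapsto f_iE,\quad u\mapsto\sigma,\quad u'\mapsto\sigma' .
\]
The next lemma says that cohomology of $\fa$ with suitable coefficients sees nothing outside the zero set of the $f_i$. Let $\C_k$ be the character of $\fa$ on which $e$ acts by $k$.

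\begin{lemma}\label{lem:acyclic}
If $I\ne\emptyset$ and $k\notin m\Z$, then $H^\bullet(\fa,T_{S_I}\otimes\C_k)=0$.
\end{lemma}

\begin{proof}
Say $1\in I$, and put $f=f_1$. On the Chevalley--Eilenberg complex consider the null-homotopic operator
\[
P=[d,f\iota_e-\iota_{e_1}]=f\mathcal L_e-\mathcal L_{e_1}+\theta\wedge\iota_e .
\]
Here $\mathcal L$ is the action of $\fa$ on cochains, and $\theta$ is the coboundary of $f$, so that $\theta(e)=mf$ and $\theta(e_j)=mff_j$. It suffices to show that $P$ is invertible.

The operator $P$ is $S_I$-linear. It is the sum of two commuting operators, one on $T_{S_I}\otimes\C_k$ and one on $S_I\otimes\bigwedge\fa^*$. The first is $kf+E\wedge\iota_{df}$, and $(mf)^{-1}E\wedge\iota_{df}$ is idempotent.

The second is a derivation. Its transpose on $S_I\otimes\fa$ sends $e\mapsto mb_1$ and $e_j\mapsto mfb_j$, where $b_j=f_je-e_j$. It therefore sends $b_j$ to $mf_jb_1-mfb_j$. In the basis $b_1,\dots,b_c,e$ it is triangular, with diagonal entries $0$ and $-mf$.

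Thus $P/f$ is annihilated by a polynomial whose roots lie in $k+m\Z$. None of these roots is zero.
\end{proof}

\subsection{Non-existence of a lift}

\begin{proposition}\label{prop:nolift}
No $L_\infty$ morphism $\fb\to\hat\cD$ induces $\phi$ on cohomology.
\end{proposition}

\begin{proof}
Suppose there is one, and compose it with $\hat\cD\to\cD_S$. The result is a Maurer--Cartan element $\mu$ of $\cD_S$ with coefficients in the completed augmentation ideal of
\[
C^\bullet(\fb)={\textstyle\bigwedge}\fa^*\otimes\operatorname{Sym}(s,s'),
\]
where $s,s'$ are dual to $u,u'$. The differential of $C^\bullet(\fb)$ preserves the degrees in $s$ and in $s'$. Let $\mu_{ij}$ be the component of $\mu$ of bidegree $(i,j)$. Then $\mu_{00}$ is a Maurer--Cartan element. If $D$ is the differential twisted by it, we have
\[
D\mu_{10}=D\mu_{01}=0,\qquad[\mu_{10},\mu_{01}]=-D\mu_{11}.
\]

We claim that for $r=s$ and for $r=ss'$ the surjection
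\begin{equation}\label{eq:eps}
\epsilon\colon\big({\textstyle\bigwedge}\fa^*\cdot r\otimes\check C,\,D\big)\longrightarrow\big({\textstyle\bigwedge}\fa^*\cdot r\otimes\cD_S,\,D\big)
\end{equation}
is a quasi-isomorphism. Its kernel is a finite extension of shifts of the complexes $\bigwedge\fa^*\cdot r\otimes\cD_{S_I}$ with $I\neq\emptyset$. Filter each of these by the degree in $\bigwedge\fa^*$. This filtration is finite, and the second page of its spectral sequence is $H^\bullet(\fa,T_{S_I}\otimes\C_k)$, with $k=-\lambda$ or $k=-\lambda-\lambda'$. It vanishes by Lemma \ref{lem:acyclic}, which proves the claim.

By \eqref{eq:eps} for $r=s$, the cocycle $\mu_{10}$ lifts to a cocycle $\tilde\mu$ with values in $\check C$. The cocycle $[\tilde\mu,\mu_{01}]$ maps to the coboundary $-D\mu_{11}$. By \eqref{eq:eps} for $r=ss'$, it is itself a coboundary.

Now take components of degree zero in $\bigwedge\fa^*$. That of $\tilde\mu$ represents a class $\tilde\sigma\in H^c(\check C)$ lifting $\sigma$, and that of $\mu_{01}$ represents $\sigma'$. We obtain $[\tilde\sigma,\sigma']=0$ in $H(\check C)$, which contradicts Proposition \ref{prop:bracket}.
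\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Suppose $HH_\tw\ne0$. If $C(A)$ were formal, Lemma \ref{lem:model} would give an $L_\infty$ morphism $HH\to\cD$ inducing the identity. The composition $\fb\to HH\to\cD\to\hat\cD$ would contradict Proposition \ref{prop:nolift}. The converse was shown in Section \ref{sec:prelim}. For $G\subset SL(V)$, every sector is non-zero by Lemma \ref{lem:sector}.
\end{proof}

\section{A Poisson structure without quantization}\label{sec:poisson}

We now take $V$ and $G$ as in Theorem \ref{thm:poisson}, with $R=\C[x^2,y^2,z_1,\dots,z_4]$. Weights refer to $E=x\partial_x+y\partial_y$. We put
\[
\ell_k=x+ky,\qquad F_k=\ell_k^6,\qquad\eta_k=F_kE,\qquad\alpha=x\,dy-y\,dx .
\]
Then $\Pi=\pi+\sigma$, where $\pi=\sum_k\partial_{z_k}\wedge\eta_k$ and $\sigma=(\partial_x\wedge\partial_y)g$. The vector fields $\partial_{z_k}$ and $\eta_k$ all commute, so $[\pi,\pi]=0$. Corollary \ref{cor:vanish} gives $[\pi,\sigma]=[\sigma,\sigma]=0$. Thus $[\Pi,\Pi]=0$, and Theorem \ref{thm:poisson} follows from Lemma \ref{lem:model} and the next statement.

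\begin{proposition}\label{prop:noMC}
The class $\Pi$ is not the first order term of a Maurer--Cartan element of $\hat\cD$ modulo $\hbar^5$.
\end{proposition}

\subsection{Reduction to multivector fields}

\begin{lemma}\label{lem:reduction}
Suppose that such a Maurer--Cartan element exists. Then there are invariant bivector fields $\pi_2,\pi_3^0,\pi_3^1$ and a vector field $\kappa$, with coefficients in $\hat\cO$, $\hat\cO[x^{-1}]$, $\hat\cO[y^{-1}]$ and $\hat\cO[(xy)^{-1}]$ respectively, such that
\begin{equation}\label{eq:system}
[\pi,\pi_2]=0,\qquad[\pi,\pi_3^t]+\tfrac12[\pi_2,\pi_2]=0\quad(t=0,1),\qquad\pi_3^1-\pi_3^0=[\kappa,\pi],
\end{equation}
and such that $(xy)^{-1}$ has a non-zero coefficient in $\alpha(\kappa)$.
\end{lemma}

\begin{proof}
Let $L$ be $\hat\cD$ or $\hat T=T_{\hat R}$. Let $\TS(L)$ be the Thom--Sullivan dg Lie algebra of the cover by the two charts $x\ne0$ and $y\neq0$. It consists of the polynomial differential forms on $[0,1]$ with values in $L[x^{-2},y^{-2}]$ whose values at $t=0$ and $t=1$ lie in $L[x^{-2}]$ and $L[y^{-2}]$ respectively. Evaluation at the endpoints and integration give a quasi-isomorphism of $L$-modules to the \v Cech complex of the cover. Hence $\TS(L)/L$ computes the cohomology of $L$ with supports in $x=y=0$, shifted by one. The twisted sector is acyclic on both charts, so $\cU\colon\TS(\hat T)\to\TS(\hat\cD)$ is an $L_\infty$ quasi-isomorphism.

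After a gauge transformation, our element has the form
\[
\mu=\hbar(\cU_1\pi+a)+\hbar^2\mu_2+\cdots,
\]
where $a$ is a twisted cocycle representing $\sigma$. Write $a=db$ with $b\in\TS(\hat\cD_\tw)$. Modulo $\hbar^3$, the gauge transformation by $\hbar b$ takes $\mu$ to $\cU(\hbar\pi)+\hbar^2\rho$, where
\[
\rho=\mu_2-\tfrac12\cU_2(\pi,\pi)+[b,\cU_1\pi]+\tfrac12[b,a]
\]
is a cocycle. Choose a cocycle $\gamma_2\in\TS(\hat T)$ with $\cU_1\gamma_2$ cohomologous to $\rho$. Then $\cU(\hbar\pi+\hbar^2\gamma_2)$ is gauge equivalent to $\mu$ modulo $\hbar^3$. Since $\cU$ is a quasi-isomorphism and gauge transformations lift, $\hbar\pi+\hbar^2\gamma_2$ extends to a Maurer--Cartan element of $\TS(\hat T)$ modulo $\hbar^5$. Write it as
\[
\hbar\pi+\sum_{n=2}^4\hbar^n\big(\pi_n(t)+dt\,\kappa_n(t)\big).
\]

The Maurer--Cartan equation says that the bivector part is Poisson for every $t$, that $\dot\pi_2=0$, and that $\dot\pi_3=\pm[\kappa_2,\pi]$. So $\pi_2$ is regular on both charts, hence has coefficients in $\hat\cO$. We obtain \eqref{eq:system} with $\pi_3^t=\pi_3(t)$ and $\kappa=\pm\int_0^1\kappa_2\,dt$.

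In $\TS(\hat\cD)/\hat\cD$, the element $b$ is a cocycle and represents a lift $\pm\tilde\sigma$ of $\pm\sigma$. The first two terms of $\rho$ vanish in this quotient, and the third is twisted. So the class of $\kappa$ in local cohomology is the untwisted part of $\pm\frac12[\tilde\sigma,\sigma]$. We have $\langle\sigma,\sigma\rangle=\frac14$. By Proposition \ref{prop:bracket}, the $\fq$-component of $\kappa$ is a non-zero constant multiple of $(\partial_x\delta)\partial_y-(\partial_y\delta)\partial_x$, where $\delta=(xy)^{-1}$. The value of $\alpha$ on this vector field is $-2\delta$.
\end{proof}

\subsection{First order deformations of $\pi$}
Call a multivector field \emph{vertical} if it lies in the subalgebra generated by the functions, $E$ and the $\partial_{z_k}$. Vertical multivector fields are closed under the Schouten bracket, and their contraction with $\alpha$ is zero. Invariant bivector fields with coefficients in $\hat\cO$ have components in the even weights $j\geq-2$.

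\begin{lemma}\label{lem:first}
Let $\rho$ be such a bivector field, of weight $j$, with $[\pi,\rho]=0$.
\begin{enumerate}
\item If $j=-2$ or $j=2$, then $\rho=0$.
\item If $j=0$ or $j=4$, then $\rho$ is vertical.
\item If $j=8$, then $\rho+[X,\pi]$ is vertical for some invariant vector field $X$ of weight $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write
\[
\rho=h\,\partial_x\wedge\partial_y+\sum_i\partial_{z_i}\wedge Y_i+\sum_{i<k}\psi_{ik}\,\partial_{z_i}\wedge\partial_{z_k},
\]
where the $Y_i$ are combinations of $\partial_x$ and $\partial_y$. All coefficients are forms in $x,y$ over $\C[[z]]$. The linearized Jacobi identity, for the triples $(z_i,z_k,z_l)$, $(z_i,z_k,x\text{ or }y)$ and $(z_i,x,y)$, reads
\begin{align}
j\,(F_i\psi_{kl}+F_k\psi_{li}+F_l\psi_{ik})&=0,\label{eq:a}\\
j\,(F_iY_k-F_kY_i)+\big(Y_i(F_k)-Y_k(F_i)\big)E&=\textstyle\sum_lF_l\,\partial_{z_l}\psi_{ik}\,E,\label{eq:b}\\
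(6-j)F_ih&=\textstyle\sum_lF_l\,\partial_{z_l}\alpha(Y_i).\label{eq:c}
\end{align}
For $j\ne6$, equation \eqref{eq:c} shows that $\rho$ is vertical as soon as all $\alpha(Y_i)$ vanish. For $j\neq0$, applying $\alpha$ to \eqref{eq:b} gives $F_i\alpha(Y_k)=F_k\alpha(Y_i)$. The $F_i$ are pairwise coprime, so
\[
\alpha(Y_i)=qF_i\quad\text{for all }i,\qquad\deg q=j-4 .
\]
In particular $q=0$ for $j=-2$ and $j=2$.

We also use the dual form of Hermite interpolation. In the space of binary forms of degree $n$, the subspaces of multiples of $\ell_i^{\,n-a_i}$, for distinct $i$, are independent if $\sum(a_i+1)\le n+1$.

\emph{Case $j=-2$.} The $Y_i$ and $\psi_{ik}$ vanish for degree reasons, and $h=0$ by \eqref{eq:c}.

\emph{Case $j=2$.} We have $h=0$ and $Y_i=a_iE$ with $a_i$ quadratic. Interpolation with $n=8$ shows that three of the $F_i$ satisfy no relation with quadratic coefficients. So \eqref{eq:a} gives $\psi_{ik}=0$. Now \eqref{eq:b} reads $F_ia_k=F_ka_i$, which forces $a_i=0$.

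\emph{Case $j=0$.} The $Y_i$ are linear in $x,y$. By \eqref{eq:b}, the form $\ell_k^5Y_i(\ell_k)-\ell_i^5Y_k(\ell_i)$ is a combination of $F_1,\dots,F_4$. Interpolation with $n=6$ shows that $Y_i(\ell_k)$ is proportional to $\ell_k$ for $k\neq i$. A linear map of the plane with three distinct eigenlines is scalar, so $Y_i$ is a multiple of $E$.

\emph{Case $j=4$.} Here $q\in\C[[z]]$. Use the coordinates $u=\ell_1$ and $v=\ell_2$, in which $\alpha=u\,dv-v\,du$. Modulo multiples of $E$, we have $Y_1=qu^5\partial_v$ and $Y_2=-qv^5\partial_u$. For $(i,k)=(1,2)$, the left side of \eqref{eq:b} is then $8qu^5v^5E$ modulo $(u^6,v^6)E$. The right side lies in $(u^6,v^6)E$, as one sees by differentiating \eqref{eq:a} in $z_l$. Hence $q=0$.

\emph{Case $j=8$.} Here $q$ is quartic. Choose a combination $X$ of $\partial_x$ and $\partial_y$, of weight $2$, with $\alpha(X)=q/2$. Adding $[X,\pi]$ to $\rho$ adds $[X,\eta_i]$ to $Y_i$, and $\alpha([X,\eta_i])=-qF_i$.
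\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Proposition \ref{prop:noMC}]
Suppose otherwise, and take a solution of \eqref{eq:system} as in Lemma \ref{lem:reduction}. Applying $\exp(\hbar[X,-])$ to the two bivectors $\pi+\hbar\pi_2+\hbar^2\pi_3^t$ gives another solution with the same $\kappa$. By Lemma \ref{lem:first}(3), we may thus assume that the weight $8$ component of $\pi_2$ is vertical.

The weight $8$ component of $[\pi_2,\pi_2]$ comes from the pairs of weights $(-2,10)$, $(0,8)$, $(2,6)$ and $(4,4)$. By Lemma \ref{lem:first} it is vertical.

Let $\rho^t$ be the weight $2$ component of $\pi_3^t$, with mixed components $Y_i^t$. Since $\pi$ has weight $6$, the trivector $[\pi,\rho^t]$ is vertical. Evaluating it on $(dz_i,dz_k,\alpha)$, which amounts to applying $\alpha$ to \eqref{eq:b}, gives $F_i\alpha(Y_k^t)=F_k\alpha(Y_i^t)$. On each chart the $F_i$ generate the unit ideal. Therefore
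\[
\alpha(Y_i^t)=q^tF_i,\qquad q^0\in\hat\cO[x^{-1}],\quad q^1\in\hat\cO[y^{-1}].
\]

Let $\kappa'$ be the weight $-4$ component of $\kappa$. Evaluating $\rho^1-\rho^0=[\kappa',\pi]$ on $(dz_i,\alpha)$ gives
\[
(q^1-q^0)F_i=\alpha([\kappa',\eta_i])=4F_i\,\alpha(\kappa').
\]
The monomial $(xy)^{-1}$ occurs in $\alpha(\kappa')$, but in neither $q^0$ nor $q^1$. This is a contradiction.
\end{proof}

\section{Globalization}\label{sec:global}

Let $A=C^\infty(M)\rtimes G$ be as in Theorem \ref{thm:global}. We map $C(A)$ to the formal model $\hat\cD$ at each point, and we realize $\phi$ and $\Pi$ on $M$.

\subsection{The Taylor morphism}
Let $x\in M$ have stabilizer $H$. Since $M$ is connected, $H$ acts faithfully on $V=T_xM\otimes\C$, and it does so with determinants $\pm1$. Choose an $H$-equivariant chart $T_xM\hookrightarrow M$ that is disjoint from its other translates. Let $\hat\cD$ be the complex of Section \ref{sec:cyclic} for the pair $(V,H)$.

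\begin{lemma}\label{lem:taylor}
There is an $L_\infty$ morphism $C(A)\to\hat\cD$ that induces the Taylor expansion at $x$ on the cohomology \eqref{eq:HH}.
\end{lemma}

\begin{proof}
Taylor expansion along the orbit of $x$ is a homomorphism from $A$ to
\[
A'=\Big(\prod_{x'\in Gx}\hat\cO_{x'}\Big)\rtimes G,
\]
which is a matrix algebra over $\hat\cO\rtimes H$.

We use a construction of Keller \cite{Ke}. Let $C'$ be the Hochschild complex of the triangular algebra $\left(\begin{smallmatrix}A&A'\\0&A'\end{smallmatrix}\right)$, relative to its two diagonal idempotents. It projects onto $C(A)$ and $C(A')$ by morphisms of dg Lie algebras. As a complex, it is the homotopy pullback of
\[
C(A)\longrightarrow C(A,A')\longleftarrow C(A').
\]
The homotopies involved only insert units, so this also holds for continuous cochains.

We claim that the right arrow is a quasi-isomorphism. Passing to cochains relative to $\C[G]$, we must compare the cohomologies of $C^\infty(M)$ and of $\prod\hat\cO_{x'}$ with coefficients in $A'$. Let $U$ be the union of the translates of the chart. Restriction $C^\infty(M)\to C^\infty(U)$ to an open set is a homological epimorphism \cite{AP}. It therefore induces an isomorphism on cohomology with coefficients in any Fr\'echet $C^\infty(U)$-bimodule \cite{Ta}. The algebras $C^\infty(\mathbb R^d)$ and $\hat\cO$ both have continuously split Koszul resolutions, by the integral homotopy of \cite{Co}. So the two cohomologies are computed by the same Koszul complexes, which proves the claim.

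It follows that $C'\to C(A)$ is a quasi-isomorphism, and we obtain an $L_\infty$ morphism $C(A)\to C(A')$. On cohomology it completes the coefficients of the Koszul complexes. Finally, the inclusion $\hat\cD\to C(\hat\cO\rtimes H)$ and the extension of cochains to matrices $C(\hat\cO\rtimes H)\to C(A')$ are quasi-isomorphisms of dg Lie algebras.
\end{proof}

In particular, identities between brackets in $HH(A)$ can be checked on the Taylor expansions at all points of $M$.

\subsection{Cutting off}
Multiplying the vector fields $E$ and $f_iE$ by a bump function would destroy their commutation relations. We use a change of coordinates instead.

\begin{lemma}\label{lem:cutoff}
For every integer $m\geq1$ there are vector fields $\xi,\eta$ on $[0,\infty)$, supported in $[0,1]$, such that $[\xi,\eta]=m\eta$, and such that $\xi=r\partial_r$ and $\eta=r^{m+1}\partial_r$ near $r=0$.
\end{lemma}

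\begin{proof}
Choose a decreasing diffeomorphism $w\colon(0,1)\to\mathbb R$ equal to $r^{-m}$ near $0$ and to $-\exp\exp\frac1{1-r}$ near $1$. The vector fields $\xi=-mw\partial_w$ and $\eta=-m\partial_w$ satisfy the relation and have the required form near $0$. They vanish to infinite order at $r=1$, so they extend by zero.
\end{proof}

Let $f$ be a homogeneous polynomial of degree $m$ on a Euclidean space with radius $r$. The radial vector field $\eta_f=(f/r^m)\,\eta$ is smooth, has compact support, and equals $fE$ near the origin. Since $f/r^m$ is constant along rays,
\[
[\xi,\eta_f]=m\eta_f,\qquad[\eta_f,\eta_{f'}]=0 .
\]

\begin{proof}[Proof of Theorem \ref{thm:global}]
The equivalence of (2) and (3) follows from \eqref{eq:HH} as in Lemma \ref{lem:sector}, with a bump function in place of $\varphi$. By \cite{Do} there is a $G$-equivariant $L_\infty$ quasi-isomorphism $\Tpoly(M)\to\Dpoly(M)$. If (2) holds, then $\Dpoly(M)^G\to C(A)$ is a quasi-isomorphism as well, which gives (1).

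Suppose that (3) fails. Among the pairs $(x,g)$ violating it, choose one for which the codimension $c$ of $M^g$ at $x$ is minimal, and then for which $H=G_x$ has minimal order. Nearby points of $M^g$ also violate (3), so $H$ fixes them. For the local model $(V,H)$ we thus have $W=V^g=V^H$. By Lemma \ref{lem:sector}, the sector of $g$ is non-zero, and $c$ is minimal among the non-zero twisted sectors.

Apply Section \ref{sec:solvable} with $V'=N$ and $V''=W$. We get the Lie algebra $\fb$ and its map $\phi$ to the cohomology of the local model, with $\lambda=\lambda'=-c$.

Write the chart as $N_{\mathbb R}\times W_{\mathbb R}$, with an invariant metric on $N_{\mathbb R}$. Take compactly supported functions $\chi,\chi'$ on $W_{\mathbb R}$, with $\chi=1$ near $0$ and $\chi'=1$ near the support of $\chi$. Define $\tilde\phi\colon\fb\to HH(A)$ by
\[
e\mapsto\chi'\xi,\qquad e_i\mapsto\chi\,\eta_{f_i},\qquad u\mapsto\chi\sigma,\qquad u'\mapsto\chi\sigma',
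\]
extended equivariantly to the translates of the chart and by zero elsewhere.

This is a morphism of Lie algebras. The relations of $\fa$ hold by construction. The relations involving $u$ or $u'$ need only be checked on Taylor expansions at the points of $0\times\operatorname{supp}\chi$. Near these points $\chi'\xi=E$ and $\eta_{f_i}=f_iE$, so they follow from $E(\chi)=0$ and Corollary \ref{cor:vanish}.

The Taylor expansion of $\tilde\phi$ at $x$ is $\phi$. If $C(A)$ were formal, the composition
\[
\fb\longrightarrow HH(A)\longrightarrow C(A)\longrightarrow\hat\cD
\]
would contradict Proposition \ref{prop:nolift}. Hence (1) implies (3).

For the last statement, let $x,y$ be equivariant coordinates around the north pole of $S^2$, and let $z_1,\dots,z_4$ be the angles of the torus. Take $m=6$. Consider the class $\sum_k\partial_{z_k}\wedge\eta_{F_k}+\sigma$, where the twisted class $\sigma$ is $(\partial_x\wedge\partial_y)g$ along the north pole and zero along the south pole. Its untwisted part is a Poisson bivector, and its Taylor expansion at every point over the north pole is $\Pi$. So it is a noncommutative Poisson structure. By Lemma \ref{lem:taylor} and Proposition \ref{prop:noMC}, it has no quantization.
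\end{proof}

\end{document}
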